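\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\Large\bf Global existence for viscous Burgers equation with bounded data:
a short proof by damping}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize
Unterberger solved the forced viscous Burgers equation on $\R^d$, for bounded data of
possibly infinite energy, by estimating a sequence of linear approximations. We give a
short, self-contained proof of his main theorem. Apart from the maximum principle, it
uses a single sup norm inequality for the damped operator
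$\partial_t-\Delta+b\cdot\nabla+\mu$. One choice of $\mu$ gives the uniform estimates,
and another gives the short-time estimates. Schauder theory and H\"older norms are not
needed. The exponent in the short-time gradient estimate, previously restricted to
$\beta<\frac12$, improves to its optimal value $\beta=1$.
\end{quote}

\noindent{\bf Keywords:} viscous Burgers equation, successive approximations, maximum
principle, resolvent estimates.

\smallskip
\noindent{\bf Mathematics Subject Classification (2010):} 35A01, 35B45, 35B50, 35K15, 35Q35.

\tableofcontents

\section{Introduction and scheme of proof}

\subsection{Introduction}

We consider the Cauchy problem
\begin{equation}\label{eq:Burgers}
(\partial_t-\Delta+u\cdot\nabla)u=g,\qquad u\big|_{t=0}=u_0
\end{equation}
for a vector field $u:\R_+\times\R^d\to\R^d$, $d\ge1$. Any positive viscosity can be
brought to $1$ by rescaling. We write $u_t=u(t,\cdot)$. Vectors and tensors carry the
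Euclidean norm, and $\|\cdot\|_\infty$ is its supremum over $\R^d$.

\medskip
\noindent{\bf Assumptions.}
{\em\begin{itemize}
\item[(i)] $u_0$ is $C^2$, and $u_0,\nabla u_0,\nabla^2u_0$ are bounded.
\item[(ii)] $g$ is $C^{1,2}$, $g_0$ is bounded, and $\|\nabla^jg_t\|_\infty$ $(j=0,1,2)$
and $\|\partial_tg_t\|_\infty$ are locally integrable functions of $t\ge0$.
\end{itemize}}

These are the assumptions of Unterberger \cite{U1} with the H\"older conditions left out.
His approximation scheme is
\begin{equation}\label{eq:scheme}
u^{(-1)}:=0,\qquad (\partial_t-\Delta+u^{(m-1)}\cdot\nabla)u^{(m)}=g,\quad
u^{(m)}\big|_{t=0}=u_0\qquad(m\ge0).
\end{equation}
Its increments are $v^{(m)}:=u^{(m)}-u^{(m-1)}$, $m\ge0$. Throughout, a {\em solution} is
a $C^{1,2}$ solution which is bounded on bounded time intervals. The size of the data is
measured by the following quantities; the first three are those of \cite{U1}.

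\begin{Definition}
For $t\ge0$, let
\begin{align*}
K_j(t)&:=\|\nabla^ju_0\|_\infty+\int_0^t\|\nabla^jg_s\|_\infty\,ds\qquad(j=0,1),\\
K_2(t)&:=\|\nabla^2u_0\|_\infty+\|u_0\|_\infty\|\nabla u_0\|_\infty+\|g_0\|_\infty
+\int_0^t\big(\|\nabla^2g_s\|_\infty+\|\partial_sg_s\|_\infty\big)\,ds,\\
\Lambda(t)&:=K_0(t)^2+K_1(t)+K_2(t)^{2/3}.
\end{align*}
\end{Definition}

\begin{Theorem}\label{th:main}
The scheme \eqref{eq:scheme} has a unique solution $(u^{(m)})_{m\ge0}$, and the following
holds with a constant $A=A(d)\ge1$.
\begin{itemize}
\item[(i)] (uniform estimates) For $m\ge0$ and $t\ge0$,
\begin{equation}\label{eq:uniform}
\begin{gathered}
\|u^{(m)}_t\|_\infty\le K_0(t),\qquad \|\nabla u^{(m)}_t\|_\infty\le A\Lambda(t),\\
\|\partial_tu^{(m)}_t\|_\infty,\ \|\nabla^2u^{(m)}_t\|_\infty\le A\Lambda(t)^{3/2}.
\end{gathered}
\end{equation}
\item[(ii)] (short-time estimates) Let $m\ge1$, $0\le t\le T$ and
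$\theta:=A\Lambda(T)t/m$. If $\theta\le1$, then
\begin{equation}\label{eq:short}
\|v^{(m)}_t\|_\infty\le K_0(T)\,\theta^m,\qquad
\|\nabla v^{(m)}_t\|_\infty\le A\Lambda(T)\,\theta^m.
\end{equation}
\end{itemize}
\end{Theorem}

Two comments are in order.

\begin{enumerate}
\item (the theorem of \cite{U1}) Put
$K(t):=c^2\big(\Lambda(t)+K_{2+\alpha}(t)^{2/(3+\alpha)}\big)$, where $K_{2+\alpha}(t)\ge0$
is the sum of the $\alpha$-H\"older semi-norms of $\nabla^2u_0$ and of $g$ on
$[0,t]\times\R^d$. Theorem 1.1 of \cite{U1} provides, for each $\beta\in(0,\frac12)$, a
constant $c=c(d,\beta)\ge1$ such that
\[
\|u^{(m)}_t\|_\infty\le K_0(t),\quad \|\nabla u^{(m)}_t\|_\infty\le K(t),\quad
\|\partial_tu^{(m)}_t\|_\infty,\ \|\nabla^2u^{(m)}_t\|_\infty\le(cK(t))^{3/2},
\]
and, when $m\ge1$, $t\le T$ and $\bar\theta:=cK(T)t/m\le1$,
\[
\|v^{(m)}_t\|_\infty\le cK_0(T)\,\bar\theta^{\,m},\qquad
\|\nabla v^{(m)}_t\|_\infty\le cK(T)\,\bar\theta^{\,\beta m}.
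\]
All of this follows from Theorem \ref{th:main} with $c=A$, for every $\beta\in(0,1]$.
Indeed $K\ge A\Lambda$, so that $\theta\le\bar\theta\le1$ and
$\theta^m\le\bar\theta^{\,m}\le\bar\theta^{\,\beta m}$.

\item (the exponent) It is suggested in \cite{U1} that the condition $\beta<\frac12$ may
not be improvable. The actual threshold is $\beta=1$. To see that one cannot go further,
take data for which $u_0\cdot\nabla u_0$ is not constant. As $t\to0$ we have
$v^{(1)}_t/t\to-u_0\cdot\nabla u_0$ pointwise, which rules out
$\|\nabla v^{(1)}_t\|_\infty=o(t)$.
\end{enumerate}

The consequences drawn in \cite{U1} for the equation itself come out of the same proof.

\begin{Corollary}\label{cor:main}
Equation \eqref{eq:Burgers} has a unique global solution $u$, and $u$ obeys the bounds
\eqref{eq:uniform}. If $u_0$ and $g$ are smooth, with derivatives of every order bounded on
bounded time intervals, then the same is true of $u$. If in addition $g=0$, each derivative
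of $u$ is bounded on $\R_+\times\R^d$.
\end{Corollary}

We now discuss earlier work. The use of the maximum principle for \eqref{eq:Burgers} goes
back to Kiselev and Ladyzhenskaya \cite{KL}. Global solvability has been studied through
the theory of quasilinear parabolic systems \cite[Chapter VII]{LSU}, in Sobolev and
Lebesgue spaces \cite{HX,PR,BGN}, and through forward-backward stochastic equations
\cite{OS}; see \cite{PR} for the history. The only earlier proof that we know of the above
estimates on the scheme \eqref{eq:scheme} is that of \cite{U1}, whose method is extended to
unbounded data in \cite{U2}. It treats an initial time interval by Gronwall arguments, and
later times by quantitative Schauder estimates obtained from a multi-scale decomposition.
That decomposition is then refined to bound $\nabla v^{(m)}$. None of these steps appears
here. In particular we do not need, and do not reprove, the auxiliary H\"older bounds of
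\cite{U1}.

Our tools are known ones. Estimates for a parabolic equation with a large damping term are
standard in the study of stochastic equations with irregular drift; see Flandoli, Gubinelli
and Priola \cite[Lemma 4]{FGP}, and Wang \cite[Lemma 2.3]{W}, whose contraction argument is
the one in section 4. Zhang, Zhu and Zhu \cite[Section 3]{ZZZ} combine an artificial damping
term with the maximum principle to avoid exponential Gronwall factors, as we do for (i).
Exponential weights in time are Bielecki's device \cite{B}. The contribution of this note is
to show that one such estimate yields the whole theorem, with the optimal exponent.

\subsection{Scheme of proof}

{\em Notations.} Fix $T>0$ and let $S:=[0,T]\times\R^d$. For $k\ge0$, let $X_k$ be the
Banach space of vector or tensor fields on $S$ whose space derivatives of order at most $k$
are jointly continuous and bounded, with norm
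\[
\|f\|_k:=\sum_{j=0}^k\frac1{j!}\,\sup_S|\nabla^jf|.
\]
By the Leibniz rule,
\begin{equation}\label{eq:product}
\|b\cdot\nabla w\|_k\le\|b\|_k\,\|\nabla w\|_k.
\end{equation}
We write $L_b:=\partial_t-\Delta+b\cdot\nabla$ and $a:=2+\sqrt{2\pi d}$. The heat kernel is
$p_t(x):=(4\pi t)^{-d/2}e^{-|x|^2/4t}$.

\medskip
The linear estimate is the following. It is proved in section 4.

\begin{Proposition}[damped equation]\label{prop:damped}
Let $n\ge1$, $b,f\in X_n$ and $\mu\ge0$. The problem
\begin{equation}\label{eq:damped}
(L_b+\mu)w=f,\qquad w\big|_{t=0}=0
\end{equation}
has a unique solution on $S$, and $w\in X_{n+1}$. If $0\le k\le n$ and
$\sqrt\mu\ge a\|b\|_k$, then
\begin{equation}\label{eq:resolvent}
\mu\|w\|_k+\sqrt\mu\,\|\nabla w\|_k\le a\|f\|_k.
\end{equation}
\end{Proposition}

Theorem \ref{th:main} only requires $n=1$. The equations \eqref{eq:scheme} have no damping
term, and we create one in two ways.

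For (i), we add $\mu w$ to both sides of the equation for $w=u^{(m)}-u^{(0)}$. Then
\eqref{eq:resolvent} turns a bound on the iterates into a bound on their gradients. The
maximum principle supplies the starting bound.

For (ii), we multiply $v^{(m)}$ by $e^{-\mu t}$. Then \eqref{eq:resolvent} gains a factor
$O(1/\mu)$ at each iteration, and we take $\mu=m/t$. The short-time condition $\theta\le1$
ensures that this value of $\mu$ is admissible.

\section{Preliminary estimates}

\begin{Lemma}[maximum principle]\label{lem:max}
Let $b$ be bounded on $S$, and let $w$ be a bounded $C^{1,2}$ vector field with
$|L_bw(t,x)|\le\varphi(t)$, where $\varphi$ is continuous. Then
$\|w_t\|_\infty\le\|w_0\|_\infty+\int_0^t\varphi(s)\,ds$.
\end{Lemma}

\begin{proof}
Take a unit vector $\xi$, $\varepsilon>0$ and $C>d+\sup_S|b|$, and set
\[
\psi:=\xi\cdot w-\|w_0\|_\infty-\int_0^t\varphi(s)\,ds
-\varepsilon\big(\sqrt{1+|x|^2}+Ct\big).
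\]
The function $\sqrt{1+|x|^2}$ has gradient at most $1$ and Laplacian at most $d$, so
$L_b\psi<0$. Since $\psi\to-\infty$ as $|x|\to\infty$, uniformly in $t$, it has a maximum on
$S$. At a maximum point with $t>0$ we would have $L_b\psi\ge0$. Hence the maximum is reached
at $t=0$, where $\psi<0$. Let $\varepsilon\to0$ and take the supremum over $\xi$.
\end{proof}

\begin{Lemma}[the iterates]\label{lem:iterates}
The scheme \eqref{eq:scheme} has a unique solution on $S$, and $u^{(m)}\in X_2$ for all $m$.
For $t\le T$,
\begin{equation}\label{eq:prelim}
\begin{gathered}
\|u^{(m)}_t\|_\infty\le K_0(t),\qquad \|g_t\|_\infty\le K_2(t),\\
\|\nabla^ju^{(0)}_t\|_\infty\le K_j(t)\quad(j=0,1,2).
\end{gathered}
\end{equation}
\end{Lemma}

\begin{proof}
We have $\|g_t-g_s\|_\infty\le\int_s^t\|\partial_rg_r\|_\infty\,dr$ for $s\le t$. Thus
$\|g_t\|_\infty$ is continuous in $t$ and at most $K_2(t)$. Define
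\[
u^{(0)}_t:=p_t*u_0+\int_0^tp_{t-s}*g_s\,ds.
\]
Letting the derivatives fall on $u_0$ and $g$, we obtain the bounds on $\nabla^ju^{(0)}$ and,
by dominated convergence, $u^{(0)}\in X_2$. The equation
$\partial_tu^{(0)}=\Delta u^{(0)}+g$ holds in the sense of distributions. Its right-hand side
is continuous, so it holds classically.

Let $m\ge1$ and suppose that $b:=u^{(m-1)}\in X_2$. In terms of $w:=u^{(m)}-u^{(0)}$,
equation \eqref{eq:scheme} reads
\begin{equation}\label{eq:w}
L_bw=-b\cdot\nabla u^{(0)},\qquad w\big|_{t=0}=0.
\end{equation}
The right-hand side is in $X_1$, so Proposition \ref{prop:damped} gives a solution
$w\in X_2$. Uniqueness and the bound on $u^{(m)}$ follow from Lemma \ref{lem:max}.
\end{proof}

\noindent{\bf Normalization.} It remains to bound the derivatives in \eqref{eq:uniform} and
to prove \eqref{eq:short}. It is enough to do so on $S$, with $\Lambda(T)$ in place of
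$\Lambda(t)$: one then takes $T=t$ in (i), or lets $T\to0$ if $t=0$. If
$\lambda:=\Lambda(T)$ is zero, then the data vanish on $S$, and so do all solutions.
Otherwise replace $u^{(m)}$, $g$ and $T$ by
\[
\lambda^{-1/2}u^{(m)}(t/\lambda,x/\sqrt\lambda),\qquad
\lambda^{-3/2}g(t/\lambda,x/\sqrt\lambda),\qquad \lambda T.
\]
This divides $K_j(T)$ by $\lambda^{(j+1)/2}$, and preserves the equations as well as the
estimates to be proved. We may therefore assume that $\Lambda(T)=1$. By \eqref{eq:prelim},
\begin{equation}\label{eq:normalized}
\|u^{(m)}\|_0\le K_0(T)\le1,\qquad \|g\|_0\le1,\qquad
\|\nabla u^{(0)}\|_0\le1,\qquad\|\nabla^2u^{(0)}\|_0\le1.
\end{equation}

\section{Proof of main theorem}

Under the normalization $\Lambda(T)=1$, Theorem \ref{th:main} is contained in the next two
statements, with
\[
M_1:=2a^2+3,\qquad M:=2a^2M_1^2+4,\qquad B:=a^2M^2,\qquad A:=eB.
\]

\begin{Theorem}[estimates for $u^{(m)}$]\label{th:u}
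For all $m\ge0$,
\[
\|u^{(m)}\|_1\le M,\qquad\|\nabla u^{(m)}\|_1\le M,\qquad\|\partial_tu^{(m)}\|_0\le A.
\]
\end{Theorem}

\begin{proof}
Let $k\in\{0,1\}$, and suppose that $\|u^{(m)}\|_k\le M_k$ for all $m$, for some $M_k>0$.
Take $b=u^{(m-1)}$, $w=u^{(m)}-u^{(0)}$ and $\sqrt\mu=aM_k$. Adding $\mu w$ to both sides of
\eqref{eq:w} gives
\[
(L_b+\mu)w=\mu w-b\cdot\nabla u^{(0)}.
\]
Since $\|w\|_k\le2M_k$, estimates \eqref{eq:resolvent} and \eqref{eq:product} yield
\[
\|\nabla w\|_k\le\frac a{\sqrt\mu}\Big(2\mu M_k+M_k\|\nabla u^{(0)}\|_k\Big)
=2a^2M_k^2+\|\nabla u^{(0)}\|_k.
\]
Hence
\begin{equation}\label{eq:gain}
\|\nabla u^{(m)}\|_k\le2a^2M_k^2+2\|\nabla u^{(0)}\|_k.
\end{equation}
By \eqref{eq:normalized} we may apply this with $k=0$ and $M_0=1$, which gives
$\|u^{(m)}\|_1\le M_1\le M$. We may then apply it with $k=1$, which gives
$\|\nabla u^{(m)}\|_1\le M$. Finally, by \eqref{eq:scheme},
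$\|\partial_tu^{(m)}\|_0\le\sqrt d\,M+M+1\le A$.
\end{proof}

\begin{Theorem}[short-time estimates for $v^{(m)}$]\label{th:v}
If $m\ge1$, $t\le T$ and $At\le m$, then
\[
\|v^{(m)}_t\|_\infty\le K_0(T)\,(At/m)^m,\qquad
\|\nabla v^{(m)}_t\|_\infty\le2\,(At/m)^m.
\]
\end{Theorem}

\begin{proof}
Fix $\mu\ge B$ and set $z^{(l)}(s,x):=e^{-\mu s}v^{(l)}(s,x)$ for $l\ge0$. Subtracting two
consecutive equations \eqref{eq:scheme}, we find for $l\ge1$
\[
(L_{u^{(l-1)}}+\mu)z^{(l)}=-z^{(l-1)}\cdot\nabla u^{(l-1)},\qquad z^{(l)}\big|_{s=0}=0.
\]
Let $k\in\{0,1\}$. By Theorem \ref{th:u} we have $\sqrt\mu\ge a\|u^{(l-1)}\|_k$ and
$a\|\nabla u^{(l-1)}\|_k\le B$. So \eqref{eq:resolvent} and \eqref{eq:product} give
\begin{equation}\label{eq:step}
\mu\|z^{(l)}\|_k+\sqrt\mu\,\|\nabla z^{(l)}\|_k\le B\|z^{(l-1)}\|_k.
\end{equation}
Since $v^{(0)}=u^{(0)}$, it follows that $\|z^{(m)}\|_k\le(B/\mu)^m\|u^{(0)}\|_k$. Therefore
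\[
\|\nabla^kv^{(m)}_t\|_\infty\le e^{\mu t}(B/\mu)^m\,\|u^{(0)}\|_k.
\]
If $t=0$ there is nothing to prove. Otherwise choose $\mu=m/t\ge A\ge B$, for which
$e^{\mu t}(B/\mu)^m=(At/m)^m$. By \eqref{eq:normalized}, $\|u^{(0)}\|_0\le K_0(T)$ and
$\|u^{(0)}\|_1\le2$, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We work on $S$, with $T$ arbitrary; the solutions so obtained agree by uniqueness.

{\em Existence.} Take $\mu=2B$ and $k=1$ in \eqref{eq:step}. Then $\|z^{(m)}\|_1$ and
$\|\nabla z^{(m)}\|_1$ are $O(2^{-m})$, so $u^{(m)}$ converges in $X_2$ to some $u$. By
\eqref{eq:scheme}, $\partial_tu^{(m)}$ converges uniformly as well. Thus $u$ solves
\eqref{eq:Burgers} and inherits \eqref{eq:uniform}.

{\em Uniqueness.} If $\tilde u$ is another solution, then $w:=\tilde u-u$ satisfies
$L_{\tilde u}w=-w\cdot\nabla u$. Let $D$ be the supremum of $|w|$ for
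$t\le\min(T,1/(2M))$. Lemma \ref{lem:max} gives $D\le D/2$, so $D=0$. Repeat on the following
time intervals.

{\em Smoothness.} For smooth data, $u^{(0)}\in X_n$ for all $n$. The function
$w=u-u^{(0)}$ solves \eqref{eq:w} with $b=u$. So if $u\in X_n$, then $u\in X_{n+1}$ by
Proposition \ref{prop:damped}. Moreover, the computation leading to \eqref{eq:gain} gives
\[
\|\nabla u\|_n\le2a^2\max\big(\|u\|_n,\|u^{(0)}\|_n\big)^2+2\|\nabla u^{(0)}\|_n.
\]
By induction all space derivatives are bounded on $S$. When $g=0$ the bounds do not depend
on $T$, because those for $u^{(0)}$ do not. Time derivatives are expressed through space
derivatives by differentiating \eqref{eq:Burgers}.
\end{proof}

\section{Resolvent estimates}

This section contains the proof of Proposition \ref{prop:damped}. The only earlier result
that it uses is Lemma \ref{lem:max}. For $\mu>0$, put
\[
N_k(w):=\mu\|w\|_k+\sqrt\mu\,\|\nabla w\|_k,\qquad
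(R_\mu F)_t:=\int_0^te^{-\mu r}\,p_r*F_{t-r}\,dr.
\]
Note that $N_k$ is an equivalent norm on $X_{k+1}$.

\begin{Lemma}\label{lem:heat}
If $F\in X_k$, then $R_\mu F\in X_{k+1}$ and $N_k(R_\mu F)\le\frac a2\|F\|_k$. If $k\ge1$,
then $w=R_\mu F$ solves $(\partial_t-\Delta+\mu)w=F$, $w\big|_{t=0}=0$.
\end{Lemma}

\begin{proof}
We have $\int p_r=1$ and $\int|\nabla p_r|=\frac1{2r}\int|x|\,p_r\le\sqrt{d/(2r)}$, by the
Cauchy--Schwarz inequality. Let up to $k$ derivatives fall on $F$, and at most one on $p_r$.
The resulting integrals are continuous by dominated convergence, and
\[
N_k(R_\mu F)\le\|F\|_k\int_0^\infty e^{-\mu r}\Big(\mu+\sqrt{\frac{\mu d}{2r}}\Big)dr
=\Big(1+\sqrt{\frac{\pi d}2}\Big)\|F\|_k=\frac a2\|F\|_k.
\]
By Duhamel's formula, $\partial_tw=\Delta w-\mu w+F$ in the sense of distributions. When
$k\ge1$ the right-hand side is continuous, so the equation holds classically.
\end{proof}

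\begin{proof}[Proof of Proposition \ref{prop:damped}]
Uniqueness follows from Lemma \ref{lem:max}, applied to $e^{\mu t}$ times the difference of
two solutions. Consequently, by Lemma \ref{lem:heat}, if $\mu>0$ then a function
$w\in X_{n+1}$ solves \eqref{eq:damped} exactly when
\begin{equation}\label{eq:fixed}
w=R_\mu f-R_\mu(b\cdot\nabla w).
\end{equation}
If moreover $\sqrt\mu\ge a\|b\|_k$, then Lemma \ref{lem:heat} and \eqref{eq:product} give,
for all $w\in X_{k+1}$,
\begin{equation}\label{eq:half}
N_k\big(R_\mu(b\cdot\nabla w)\big)\le\tfrac a2\|b\|_k\|\nabla w\|_k\le\tfrac12N_k(w).
\end{equation}

Taking $k=n$, we see that the right-hand side of \eqref{eq:fixed} is a contraction of
$X_{n+1}$ for large $\mu$. This proves existence for large $\mu$. The general case follows,
since multiplying $w$ and $f$ by $e^{-\sigma t}$ changes $\mu$ into $\mu+\sigma$.

Finally, \eqref{eq:resolvent} is trivial for $\mu=0$. For $\mu>0$, relations
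\eqref{eq:fixed} and \eqref{eq:half} give $N_k(w)\le\frac a2\|f\|_k+\frac12N_k(w)$. Since
$N_k(w)$ is finite, this is \eqref{eq:resolvent}.
\end{proof}

\end{document}
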